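\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\da}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\hf}{{\hat5}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{\bf Supersymmetric branes with arbitrary tensions\\ and sixteen supercharges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\numberwithin{equation}{section}
\maketitle

\begin{abstract}
We construct a two-brane Randall-Sundrum model in maximal five-dimensional
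gauged supergravity. Each brane preserves sixteen local supersymmetries, carries
no fields of its own, and can have any real tension. The bound
$|T|\leq\sqrt{-6\Lambda_5}$ of minimal supergravity survives only as the
condition that lets the bulk scalars sit in their supersymmetric vacuum. For an
arbitrary gauging, we give a necessary and sufficient condition for a brane of
this type to be supersymmetric. An exact dimensional reduction yields the
metric-scalar sector of $N=4$, $D=4$ gauged supergravity. Below the bound we find
$AdS_4$ vacua with sixteen Killing spinors. Above it we find unstable $dS_4$
vacua in which supersymmetry is spontaneously broken.
\end{abstract}

\section{Introduction}

The Randall-Sundrum scenario \cite{rs} describes a slice of five-dimensional
anti-de Sitter space, with cosmological constant $\Lambda_5=-6\la^2$, that ends
on two branes. The branes are flat when their tensions are $T_1=-T_2=6\la$. They
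are anti-de Sitter when $|T_{1,2}|<6\la$, and de Sitter when $|T_{1,2}|>6\la$
\cite{bent,dfgk}. In this paper we ask which of these tensions are compatible
with local supersymmetry, and with how much of it.

The first supersymmetric models had tuned tensions \cite{tuned,bkvp}. Bagger and
Belyaev \cite{bb} showed that minimal supergravity admits branes with four local
supersymmetries and any tensions in the range
\begin{equation}
\label{bound}
|T_{1,2}|\leq\sqrt{-6\Lambda_5}=6\la
\end{equation}
(see also \cite{bfl}). Belyaev rederived this result on the interval \cite{bel}.
The bound can be evaded by placing Goldstone fermions on the branes, so that
supersymmetry is realized nonlinearly \cite{bbg}. By eq.~(2.28) of that paper,
however, a tension below $-6\la$ requires a Goldstone fermion with a wrong-sign
kinetic term, and the static two-brane de Sitter solution needs one such tension.
All of these detuned models have four supersymmetries on the branes. In maximal
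supergravity, the tuned case has been studied through its type IIB origin
\cite{dls} and through Kaluza-Klein reduction \cite{clp}.

Here we remove the bound and, at the same time, raise the number of
supersymmetries from four to sixteen, the most that a boundary allows. We show
that $SO(6)$ gauged $N=8$ supergravity admits such a brane for every real
tension. No brane fields are needed, and all kinetic terms have their usual
signs. The result follows from a criterion that holds for every gauging of the
maximal theory. Its proof does not depend on the form of the four-Fermi terms,
which were dropped in refs.~\cite{bb,bel,bbg}.

Several ingredients come from earlier work. In minimal supergravity, the tension
is set by the part of the gauge coupling that is odd under the orbifold
reflection \cite{bkvp,bfl,bb}. In the presence of scalars, the potential on a
tuned brane is the bulk superpotential \cite{dfgk,bkvp}. Our use of a
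Gibbons-Hawking term and natural boundary conditions follows \cite{bel,moss}. The
$\mathbb Z_2$ truncations and half-supersymmetric walls of the maximal theories
are discussed in \cite{walls}. The new element is the choice of reflection. In
the minimal theory it can be rotated against the gauging only by the compact
group $SU(2)$, and this is the origin of (\ref{bound}). In the maximal theory we
show that it can also be boosted, by a noncompact $SL(3,\mathbb R)$.

The plan of the paper is the following. Section 2 contains the bulk-plus-brane
action, the proof of its supersymmetry, and the computation of the tensions. In
section 3 we reduce the system to four dimensions and determine the supersymmetry
of its anti-de Sitter, flat and de Sitter vacua. Appendices A and B collect our
conventions and the properties of the bulk theory that we use.

\section{Locally supersymmetric bulk-plus-brane system}

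\subsection{Bulk action}

We use maximal $D=5$ gauged supergravity \cite{grw} in the formulation of de Wit,
Samtleben and Trigiante \cite{dst}. The bosons are the f\"unfbein $e_\mu^A$,
vectors $A^M_\mu$ and tensors $B_{\mu\nu M}$, with $M=1,\dots,27$, and a
$27\times27$ matrix of scalars $\cV\in E_{6(6)}$. Local $USp(8)$ acts on $\cV$
from the left. The fermions $\psi_\mu$ and $\chi$ are in the $\bf 8$ and
$\bf 48$ of $USp(8)$. A gauging is specified by a constant antisymmetric tensor
$Z^{MN}$. The gauge generators $X_M$ are linear in $Z$, and they must leave $Z$
invariant. We define
\begin{equation}
D_\mu\cV\,\cV^{-1}=P_\mu+Q_\mu,\qquad \cT=\cV Z\cV^T ,
\end{equation}
where $D_\mu$ contains $A_\mu^MX_M$, $P_\mu$ is symmetric, and $Q_\mu$ is
antisymmetric. The bosonic Lagrangian is
\begin{equation}
\label{bulk}
\cL_B=e_5\Big[\frac12R-\frac1{12}\Tr P_\mu P^\mu
-\frac14(\cV H_{\mu\nu})\cdot(\cV H^{\mu\nu})-V(\cT)\Big]+\cL_{\rm top}.
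\end{equation}
The field strength has the form $H=dA+XAA+ZB$, and $V$ is quadratic in $\cT$. The
five-form $\cL_{\rm top}$ is a polynomial in $A$, $B$, $dA$, $dB$ and $Z$. The
fermions transform as
\begin{align}
\da\psi_\mu&=\Big(\p_\mu+\frac14\omega_\mu{}^{AB}\Ga_{AB}-Q_\mu\Big)\eps
+\Ga_\mu\cA_1(\cT)\eps+(\cV H\cdot\Ga)_\mu\,\eps+\dots\nonumber\\
\da\chi&=\Ga^\mu\cP(P_\mu)\eps+\cA_2(\cT)\eps+(\cV H\cdot\Ga)\,\eps+\dots ,
\label{susy}
\end{align}
where the dots are three-Fermi terms. The maps $\cA_1$, $\cA_2$ and $\cP$, and
the terms in $\cV H$, are linear and $USp(8)$ covariant.

Most numerical coefficients will play no role. We rely instead on two structural
properties of the theory:
\begin{enumerate}
\item The Lagrangian and transformations are covariant under local Lorentz and
$USp(8)$ transformations, and under rigid $E_{6(6)}$ when $Z$ is transformed
along with the fields.
\item Assign dimension $0$ to the bosons, $\frac12$ to the fermions, $-\frac12$
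to $\eps$, and $1$ to $\p_\mu$ and $Z$. Then the Lagrangian has dimension $2$,
and supersymmetry preserves dimension. In particular, the variations of the
bosons contain neither derivatives nor $Z$.
\end{enumerate}
The four-Fermi terms are not written out in \cite{dst}. We use only the fact that
they must share these properties. To the order in fermions kept in
\cite{bb,dst}, nothing about them is needed.

\subsection{Boundary conditions and brane action}

We begin with a single brane $\Si$ at $z\equiv x^5=0$, and work on the half-space
$z\geq0$. The action on the covering space of the orbifold is twice the one given
below.

Under $SL(6,\mathbb R)\times SL(2,\mathbb R)\subset E_{6(6)}$, the gauge fields
split as
\begin{equation}
A^M=(A_{IJ},\,A^{I\alpha}),\qquad B_M=(B^{IJ},\,B_{I\alpha}),
\end{equation}
where $I=1,\dots,6$, $\alpha=1,2$, and the pair $IJ$ is antisymmetric. Let $j$ be
the element $-1\in SL(2,\mathbb R)$. On the $\bf8$ it is represented by a matrix
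$J$, with $J^2=-1$. We set
\begin{equation}
\Pi=i\Ga_\hf J,\qquad \Pi^2=1,\qquad \eps^\pm=\tfrac12(1\pm\Pi)\eps ,
\end{equation}
and similarly for the other spinors. In Appendix A we show that the theory is
covariant under a reflection $z\to-z$ that takes $\cV\to j\cV j$ and has the
parities
\begin{equation}
\label{parity}
\begin{array}{rccccccccccc}
\text{even}:&e_m^a&e_5^\hf&A_m^{I\alpha}&A_{5IJ}&B_{mn}^{IJ}&B_{m5I\alpha}
&\eps^+&\psi_m^+&\psi_5^-&\chi^-&Z_+\\[1mm]
\text{odd}:&e_m^\hf&e_5^a&A_{mIJ}&A_5^{I\alpha}&B_{mnI\alpha}&B_{m5}^{IJ}
&\eps^-&\psi_m^-&\psi_5^+&\chi^+&Z_-
\end{array}
\end{equation}
Here $Z_\pm=\frac12(Z\mp jZj)$. The odd part $Z_-$ is the block-diagonal part of
$Z$. It contains three irreducible representations,
\begin{equation}
\label{Zodd}
Z_-\in({\bf21},{\bf1})+({\bf15},{\bf3})+({\bf105},{\bf1}).
\end{equation}
We will find that the brane is supersymmetric exactly when the last two are
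absent. In that case the only nonzero components of $Z_-$ are
\begin{equation}
\label{crit}
Z_-^{I\alpha,J\beta}=\theta^{IJ}\varepsilon^{\alpha\beta},\qquad
\theta^{IJ}=\theta^{JI}.
\end{equation}
We assume (\ref{crit}) for now. No further condition is placed on $Z_+$.

Our first set of boundary conditions says that the fields are invariant under the
reflection,
\begin{equation}
\label{D}
\text{all odd fields}=0,\qquad
\cV=(L,\ell)\in SL(6,\mathbb R)\times SL(2,\mathbb R),
\end{equation}
on $\Si$. For the brane action we take
\begin{equation}
\label{brane}
S_{\rm brane}=-\int_\Si d^4x\,e_4\,(\cK+3w),\qquad
w=\frac16\tr t,\qquad t=L\theta L^T ,
\end{equation}
where $\cK_{mn}$ is the extrinsic curvature. The first term is that of Gibbons
and Hawking. The second gives a tension $6w$ on the covering space. There is no
fermionic term. On $\Si$, the odd part of $\cT$ is $\cT_-=t\otimes\varepsilon$.

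Two rules dispose of most boundary terms.

\medskip\noindent
{\it Parity rule.} An odd local expression vanishes on $\Si$ if it contains
neither $Z_-$ nor a normal derivative. Indeed, by (\ref{D}) all of its arguments
are then invariant under the reflection, so it equals minus itself.

\medskip\noindent
{\it Index rule.} An $SL(6)$ invariant vanishes if it is linear in $\theta^{IJ}$
and its other factors carry four upper $SL(6)$ indices and no lower ones. Indeed,
six upper indices can only be contracted with the $\varepsilon$ tensor, and
$\theta^{IJ}$ is symmetric.

\medskip
As a first application, we show that
\begin{equation}
\label{conseq}
A_m^MX_M\in sl(6)\oplus sl(2),\qquad H_{mnIJ}=0,
\end{equation}
on $\Si$. By the parity rule, only terms linear in $\theta$ could violate these
equations. The remaining generators of $E_{6(6)}$ form a $({\bf20},{\bf2})$. We
extract their coefficient by contracting with a test tensor $Y^{IJK\alpha}$, and
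obtain an invariant built from $\theta^{IJ}$, $A^{I\alpha}$ and $Y^{IJK\alpha}$.
Likewise, contracting $H_{IJ}$ with $Y^{IJ}$ gives invariants built from
$\theta^{IJ}$, $Y^{IJ}$ and either $B^{IJ}$ or $A^{I\alpha}A^{J\beta}$. All three
vanish by the index rule.

We now vary $S=S_{\rm bulk}+S_{\rm brane}$, keeping (\ref{D}) in force. The
surface terms are odd and have dimension one. Those that come from the fermionic
Lagrangian are bilinear in the fermions and their variations. They have no room
for a derivative or for $Z$, so they vanish by the parity rule. The surface term
from $\cL_{\rm top}$ is a four-form on $\Si$, built from $A^{I\alpha}$, $B^{IJ}$
and their variations. Only its part linear in $\theta$ escapes the parity rule.
This part has no derivatives, and each form in it has as many upper indices as
its degree, so it vanishes by the index rule. We are left with
\begin{align}
\da S=\int d^5x\,E\cdot\da\Phi+\int_\Si d^4x\,e_4\Big[&
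\frac12\big(\cK^{mn}-\cK h^{mn}-3wh^{mn}\big)\da h_{mn}\nonumber\\
&+\frac16\Tr(P_\hf Y)-\tr(tY_6)+(\cV H^{\hf m})\cdot(\cV\da A_m)\Big].
\label{var}
\end{align}
Here $\Phi$ stands for all the fields, $E=0$ are their bulk equations, and
$h_{mn}$ is the induced metric. The matrix $Y$ is the symmetric part of
$\da\cV\,\cV^{-1}$, and $Y_6$ is its $sl(6)$ component. The surface term vanishes
when
\begin{equation}
\label{N}
\cK_{mn}=-w\,h_{mn},\qquad P_\hf\big|_{sl(6)}=t-w{\bf1},\qquad
P_\hf\big|_{sl(2)}=0,\qquad H_{m\hf}^{I\alpha}=0,
\end{equation}
on $\Si$. This is our second set of boundary conditions. It fixes the normal
derivatives of $h_{mn}$, $L$, $\ell$ and $A_m^{I\alpha}$, and it receives no
fermionic corrections.

The system is invariant under vector and tensor gauge transformations whose
parameters on $\Si$ are $\Lambda^{I\alpha}$ and $\Xi_m^{IJ}$. To see this, note
that the $\theta$-dependent terms are of the form $\Lambda A$ or $\Xi$ in
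$\da A_{IJ}$, and $A\Xi$, $\Lambda B$ or $\Lambda AA$ in $\da B_{I\alpha}$. They
vanish on $\Si$ by the index rule. The conditions on $A_5^{I\alpha}$ and
$B_{m5}^{IJ}$ only fix normal derivatives of the parameters. As in
(\ref{conseq}), $\Lambda^MX_M$ commutes with $j$. It therefore leaves $Z_+$ and
$Z_-$ separately invariant, so $w$ is gauge invariant. Finally, eq.~(3.13) of
\cite{dst} leads to surface terms of the form $d_{MNP}\Lambda^MH^NH^P$ and
$\Xi_MDH^M$, where $d_{MNP}$ is the cubic invariant of $E_{6(6)}$. Each contains
$H_{mnIJ}$ and vanishes by (\ref{conseq}).

\subsection{Supersymmetry transformations}

We take fields that satisfy (\ref{D}) and (\ref{N}), and a parameter that
satisfies
\begin{equation}
\label{proj}
\eps^-=0\qquad\Longleftrightarrow\qquad \Ga_\hf\eps=iJ\eps ,
\end{equation}
on $\Si$. This leaves sixteen arbitrary functions on the brane.

We first check that supersymmetry preserves (\ref{D}). For the bosons this
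follows from the parity rule, since their variations contain neither derivatives
nor $Z$. The condition $\da\psi_5^+=0$ has the form $\p_5\eps^+=\dots$\,. It
prescribes how $\eps$ is extended away from $\Si$, and can always be satisfied.

There remain $\da\psi_m^-$ and $\da\chi^+$. Their three-Fermi terms vanish by the
parity rule. By (\ref{susy}), the other terms are linear in the odd covariant
quantities. These are
\begin{equation}
(P_m,Q_m)\big|_{({\bf20},{\bf2})},\quad H_{mnIJ},\quad H_{m\hf}^{I\alpha},\quad
P_\hf\big|_{sl(2)},\quad P_\hf\big|_{sl(6)},\quad\cK_{mn},\quad\cT_- .
\end{equation}
The first two entries vanish by (\ref{conseq}), and the next two by (\ref{N}).
Using (\ref{N}) for the rest, we find
\begin{align}
\da\psi_m^-&=\Ga_m\Big[-\frac w2\Ga_\hf+\cA_1(t\otimes\varepsilon)\Big]\eps ,
\nonumber\\
\da\chi^+&=\Big[\Ga^\hf\cP(t-w{\bf1})+\cA_2(t\otimes\varepsilon)\Big]\eps .
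\label{oddvar}
\end{align}
The even coupling $Z_+$ has dropped out. What is left is linear in $t$, and has
the form of the Killing spinor equations for a flat domain wall. In Appendix B we
use the walls of ref.~\cite{fgpw} to show that
\begin{equation}
\label{flat}
\cA_1(t\otimes\varepsilon)=\frac i2wJ,\qquad
\cA_2(t\otimes\varepsilon)\,\eps^+=-\Ga^\hf\cP(t-w{\bf1})\,\eps^+ ,
\end{equation}
for every real symmetric $t$. Both lines of (\ref{oddvar}) therefore vanish, and
(\ref{D}) is preserved.

We turn to the action. Since the variation preserves (\ref{D}), eqs.~(\ref{var})
and (\ref{N}) give $\da_\eps S=\int E\cdot\da_\eps\Phi$. The derivative of $\eps$
appears only in $\da\psi_\mu$, so the local supersymmetry of the bulk theory
implies the Noether identity
\begin{equation}
\label{noether}
E\cdot\da_\eps\Phi=\p_\mu(\bar\eps E^\mu),
\end{equation}
where $E^\mu=0$ is the gravitino equation. Thus
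$\da_\eps S=-\int_\Si d^4x\,\bar\eps E^5$. The integrand is odd and has dimension
one, so it is a sum of terms linear and cubic in the fermions
$\Psi=(\psi_\mu,\chi)$. The cubic terms contain neither derivatives nor $Z$, and
vanish by the parity rule.

To treat the linear terms, we write the linearized fermion equations as
$\cD\Psi=0$. The operator $\cD=C^\mu\p_\mu+\dots$ is formally symmetric, and
$C^\mu$ is algebraic and independent of $Z$. Let $E_B=0$ be the purely bosonic
equations for the bosons $\phi$, and let $\da_0\Psi$ be the variation
(\ref{susy}) without the dots. The part of (\ref{noether}) linear in $\Psi$ is
\begin{equation}
E_B\cdot\da\phi+\da_0\bar\Psi\,\cD\Psi
=\big[E_B\cdot\da\phi+\bar\Psi\,\cD\,\da_0\Psi\big]
+\p_\mu\big(\da_0\bar\Psi\,C^\mu\Psi\big).
\end{equation}
The bracket is linear in $\Psi$ and contains no derivatives of $\Psi$. By bulk
supersymmetry it integrates to zero for every $\Psi$ supported away from the
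brane, so it vanishes identically. The last term gives the odd surface term
$\da_0\bar\Psi\,C^5\Psi$. We have just shown that $\da_0\Psi$, like $\Psi$, is
reflection invariant on $\Si$. This term then vanishes by the parity rule, and we
conclude that
\begin{equation}
\label{inv}
\da_\eps S=\int d^5x\,E\cdot\da_\eps\Phi=0 .
\end{equation}

Next we show that supersymmetry preserves (\ref{N}) when the bulk equations hold,
so that it maps solutions into solutions. Write the surface term in (\ref{var})
as $\int_\Si\cN\cdot\da\Phi$. For two variations $\xi$ and $\zeta$ that preserve
(\ref{D}), the symmetry of the second variation gives
\begin{equation}
\label{green}
\int(\da_\xi E)\cdot\zeta+\int_\Si(\da_\xi\cN)\cdot\zeta
=\int(\da_\zeta E)\cdot\xi+\int_\Si(\da_\zeta\cN)\cdot\xi .
\end{equation}
We evaluate this on a solution and choose $\zeta=\da_\eps\Phi$, so that
$\da_\zeta E=0$. We choose $\xi$ to preserve (\ref{N}) as well as (\ref{D}), so
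that $\da_\xi\cN=0$. Equation (\ref{inv}) holds for all fields that obey the
boundary conditions, and we may differentiate it along $\xi$. At $E=0$ this gives
$\int(\da_\xi E)\cdot\zeta=0$. Hence the last term in (\ref{green}) vanishes as
well. But (\ref{N}) restricts only normal derivatives, so the components of $\xi$
that appear in this term are arbitrary. It follows that $\da_\eps\cN=0$.

This proves that (\ref{crit}) is sufficient. It is also necessary, for boundary
conditions (\ref{D}) and a brane action of the form (\ref{brane}) with {\it any}
function $w(L,\ell)$. To see this, let $Z$ be arbitrary, and set the gauge fields
and fermions to zero. The metric still obeys $\cK_{mn}=-wh_{mn}$. The condition
$\da\psi_m^-=0$ must hold for all $\eps^+$, so
\begin{equation}
\label{nec}
\cA_1(\cV Z_-\cV^T)=\frac i2\,w(\cV)\,J
\qquad\text{for all }\cV\in SL(6,\mathbb R)\times SL(2,\mathbb R).
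\end{equation}
The map $\cA_1$ is a nonzero multiple of the orthogonal projection of $so(27)$
onto $usp(8)$. Equation (\ref{nec}) therefore says that the whole orbit of $Z_-$
is orthogonal to $so(6)\subset usp(8)$. The span of this orbit is a sum of some
of the three inequivalent representations in (\ref{Zodd}). Now a generator of
$so(6)$, viewed as an antisymmetric $27\times27$ matrix, has a nonzero
$({\bf15},{\bf3})$ component because it acts on $A^{I\alpha}$. It has a nonzero
$({\bf105},{\bf1})$ component because it acts on $A_{IJ}$. Neither representation
can then occur in the span. This gives (\ref{crit}), and (\ref{flat}) then shows
that $w$ must be the function in (\ref{brane}).

\subsection{The brane tension}

We now specialize to the $SO(6)$ theory,
\begin{equation}
Z_0^{I\alpha,J\beta}=\la\,\da^{IJ}\varepsilon^{\alpha\beta},\qquad \la>0 .
\end{equation}
It has a maximally supersymmetric vacuum at $\cV=1$, where $V=\Lambda_5=-6\la^2$.
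The construction above, applied directly, gives the tuned brane. But we are free
to apply it in another duality frame. For a constant $U\in E_{6(6)}$, we impose
the boundary conditions on $\cV U^{-1}$, $UA$ and $U^{-T}B$. These fields
describe the same bulk theory, with $Z=UZ_0U^T$. We need those $U$ for which this
tensor satisfies (\ref{crit}).

Consider the subgroup $SL(3,\mathbb R)$ that commutes with
$SO(3)\times SO(3)\subset SO(6)$, familiar from the study of Janus solutions
\cite{janus}. It contains our $SL(2,\mathbb R)$ as its upper-left block, so that
$j=\diag(-1,-1,1)$. Under $SO(3)\times SO(3)\times SL(3,\mathbb R)$,
\begin{equation}
\label{27}
{\bf27}=({\bf3},{\bf3},{\bf1})+({\bf3},{\bf1},{\bf3})+({\bf1},{\bf3},\bar{\bf3}).
\end{equation}
An antisymmetric tensor invariant under $SO(3)\times SO(3)$ is given by two
three-vectors $p$ and $q$. On the three summands of (\ref{27}) it is
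\begin{equation}
\label{Zpq}
Z(p,q)=0\ \oplus\ ({\bf1}_3\otimes\varepsilon^{ikl}q_l)\ \oplus\
({\bf1}_3\otimes\varepsilon_{ikl}\,p^l).
\end{equation}
An element $U\in SL(3,\mathbb R)$ takes $p\to Up$ and $q\to U^{-T}q$. The tensor
$Z_0$ has $p=q=\la{\bf e}_3$, where ${\bf e}_{1,2,3}$ is the standard basis.

The part of (\ref{Zpq}) that commutes with $j$ consists of the entries with
$i,k\in\{1,2\}$, since the $33$ entries vanish by antisymmetry. It has the form
(\ref{crit}), with
\begin{equation}
\theta=\diag(q_3{\bf1}_3,\ p_3{\bf1}_3).
\end{equation}
Therefore every $U\in SL(3,\mathbb R)$ defines a supersymmetric brane.

For any real $c$, let $\si=\pm1$ and $s\geq0$ solve $c^2+\si s^2=1$, and define
\begin{equation}
\label{U}
U(c)=\begin{pmatrix}c&0&s\\0&1&0\\-\si s&0&c\end{pmatrix}.
\end{equation}
This is a rotation when $|c|\leq1$, and a boost (times a rotation by $\pi$, if
$c<0$) when $|c|>1$. It gives $p=\la(s,0,c)$ and $q=\la(\si s,0,c)$, so
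$\theta=\la c\,{\bf1}$. Setting $\la_1=\la c$, we obtain the brane potential
\begin{equation}
\label{tension}
6w=\la_1\tr(LL^T),\qquad \la_1\in\mathbb R\ \text{arbitrary}.
\end{equation}
Since $\det L=1$, we have $\tr(LL^T)\geq6$, with equality at the only stationary
point, $LL^T=1$. The tension at this point is $T_1=6\la_1$. It can take any real
value.

The bound (\ref{bound}) reappears if we ask for more. Take any $U\in E_{6(6)}$
that satisfies (\ref{crit}), and suppose that (\ref{D}) allows the scalars to
take their vacuum value. At that point $\cT$ is a $USp(8)$ rotation of $Z_0$, so
$\cA_1(\cT)=\frac i2\la J'$, with $J'$ conjugate to $J$. By (\ref{flat}), the
part of this matrix that commutes with $J$ is $\frac i2wJ$. Taking the trace with
$J$ and applying the Cauchy-Schwarz inequality, we find
\begin{equation}
\label{cs}
w=-\frac\la8\tr(JJ'),\qquad |w|\leq\la .
\end{equation}
Conversely, for $|c|\leq1$ the matrix $U(c)$ lies in $USp(8)$, and $\cV=U(c)$ is
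gauge equivalent to the vacuum. So the branes (\ref{tension}) admit the vacuum
value of the scalars if and only if they obey (\ref{bound}).

In minimal supergravity there are no scalars, and $J$ and $J'$ correspond to unit
vectors $\vec n$ and $\vec q$ of $su(2)$. The analog of (\ref{cs}) is
$\la_1=\la\,\vec n\cdot\vec q$. This is the relation found in \cite{bb}, whose
parameter $\alpha_1$ is a stereographic coordinate for $\vec n$.

A brane with $|c|>1$ holds the scalars away from the vacuum, where the bulk
potential is lower. This does not restore the bound. At $\cV=U(c)$,
eq.~(\ref{pot}) gives $V=-3\la^2(1+c^2)$, so
\begin{equation}
T_1^2+6V=18\la^2(c^2-1)>0 .
\end{equation}
The tension exceeds even the critical value set by the local vacuum energy.

\subsection{Two branes}

Our arguments are local to each brane, so they extend at once to an interval
$z_1\leq z\leq z_2$, or equivalently to $S^1/\mathbb Z_2$. At the right-hand end,
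all surface terms change sign. Given any two real numbers $\la_1$ and $\la_2$, we
obtain a locally supersymmetric system by
\begin{enumerate}
\item using the frame $U_i=U(\la_i/\la)$ on the brane $\Si_i$, where
$\cV U_i^{-1}=(L_i,\ell_i)$;
\item imposing (\ref{D}), (\ref{N}) and (\ref{proj}) in that frame, with
$\theta=\la_i{\bf1}$;
\item adding to the $SO(6)$ bulk action the terms
\begin{equation}
S_{\rm brane}=-\int_{\Si_1}d^4x\,e_4\Big[\cK+\frac{\la_1}2\tr L_1L_1^T\Big]
+\int_{\Si_2}d^4x\,e_4\Big[\cK+\frac{\la_2}2\tr L_2L_2^T\Big].
\end{equation}
\end{enumerate}
Each brane preserves sixteen local supersymmetries. The tensions $T_1=6\la_1$ and
$T_2=-6\la_2$ are independent and unrestricted.

\section{Effective action}

We now reduce this system to four dimensions. We keep the metric and the two
scalars of the $N=4$ supergravity multiplet, and treat them exactly. We set the
gauge fields to zero and hold the radion at its stationary value.

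\subsection{Bosonic reduction}

The fields invariant under $SO(3)\times SO(3)$ form a consistent truncation of
the bulk theory. By (\ref{27}) it contains no vectors or tensors, only the metric
and a matrix $\cV\in SL(3,\mathbb R)$. In $3\times3$ notation, its Lagrangian is
$e_5[\frac12R-\frac12\tr P_\mu P^\mu-V]$, where (see Appendix B)
\begin{equation}
\label{pot}
V=-\frac34\big(|p|^2+|q|^2+6\la^2\big),\qquad
p=\la\cV{\bf e}_3,\qquad q=\la\cV^{-T}{\bf e}_3 .
\end{equation}
The equations of motion are
\begin{align}
\label{ein}
R_{\mu\nu}&=\tr P_\mu P_\nu+\frac23Vg_{\mu\nu},\\
\label{sca}
\nabla^\mu P_\mu-[Q^\mu,P_\mu]&=-\frac32\big(pp^T-qq^T\big)_0 ,
\end{align}
where the subscript denotes the traceless part.

Our ansatz lets the frame (\ref{U}) vary across the interval,
\begin{equation}
\label{ansatz}
ds^2=a^2(z)\,\wh g_{mn}(x)dx^mdx^n+dz^2,\qquad
\cV=\ell(x)\,U\big(c(z)\big),\qquad \ell\in SL(2,\mathbb R).
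\end{equation}
We take the profiles to obey
\begin{equation}
\label{flow}
a'=-\la c\,a,\qquad s'=\la c\,s,\qquad c'=-\si\la s^2 .
\end{equation}
These equations preserve $c^2+\si s^2=1$. They imply that $a''=\la^2a$, and that
\begin{equation}
K\equiv a\,s
\end{equation}
is constant.

It is convenient to introduce
\begin{equation}
u=\ell\,{\bf e}_1,\qquad v=\ell^{-T}{\bf e}_1,\qquad
n_\pm=\tfrac12(u\pm\si v),\qquad \Delta=uu^T-vv^T .
\end{equation}
The vectors $u$ and $v$ are orthogonal to ${\bf e}_3$. They satisfy $u\cdot v=1$
and $|u|^2+|v|^2=\tr\ell^T\ell\equiv2\cosh\varphi$. From
$U'U^{-1}=\la s({\bf e}_1{\bf e}_3^T-\si{\bf e}_3{\bf e}_1^T)$ we find
\begin{equation}
\label{PQ}
\begin{aligned}
P_5&=\la s\,(n_-{\bf e}_3^T+{\bf e}_3n_-^T),\qquad& p&=\la(c\,{\bf e}_3+s\,u),\\
Q_5&=\la s\,(n_+{\bf e}_3^T-{\bf e}_3n_+^T),& q&=\la(c\,{\bf e}_3+\si s\,v).
\end{aligned}
\end{equation}
The components $P_m=\wh P_m$ and $Q_m=\wh Q_m$ are those of
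$\p_m\ell\,\ell^{-1}$.

We start with the scalar equation. Equations (\ref{flow}) and (\ref{PQ}) give
\begin{gather}
P_5'+4\frac{a'}aP_5=-3\la cP_5,\qquad pp^T-qq^T=2\la cP_5+\la^2s^2\Delta,
\nonumber\\
[Q_5,P_5]=\frac12\la^2s^2\big(\Delta-{\bf e}_3{\bf e}_3^T\tr\Delta\big).
\end{gather}
The terms proportional to $P_5$ cancel in (\ref{sca}), and so does the $33$
component. The upper-left block, multiplied by $a^2$, becomes
\begin{equation}
\label{sca4}
\wh\nabla^m\wh P_m-[\wh Q^m,\wh P_m]
=-\la^2K^2\Big(\Delta-\frac12{\bf1}_2\tr\Delta\Big).
\end{equation}

For the Einstein equations we use
\begin{gather}
R_{55}=-4\la^2,\qquad R_{m5}=0,\qquad
R_{mn}=\wh R_{mn}-\la^2a^2(1+3c^2)\,\wh g_{mn},\nonumber\\
\tr P_5^2=\la^2s^2(\cosh\varphi-\si),\qquad \tr P_mP_5=0,\nonumber\\
\frac23V=-\la^2\big(3+c^2+s^2\cosh\varphi\big).
\end{gather}
The $55$ and $m5$ components of (\ref{ein}) hold identically. The others reduce
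to
\begin{equation}
\label{ein4}
\wh R_{mn}=\tr\wh P_m\wh P_n+V_4\,\wh g_{mn},\qquad
V_4=-\la^2K^2(\cosh\varphi+2\si).
\end{equation}
All dependence on $z$ has disappeared.

It remains to check the boundary conditions. Let
\begin{equation}
\label{ends}
c(z_i)=\la_i/\la .
\end{equation}
Then $\cV U_i^{-1}=\ell(x)$ on $\Si_i$, so (\ref{D}) holds with $L_i=1$. This
gives $w=\la_i$ and $t-w{\bf1}=0$. The matrix $P_5$ anticommutes with $j$, so it
has no component in $sl(6)\oplus sl(2)$. Finally,
$\cK_{mn}=(a'/a)h_{mn}=-\la_ih_{mn}$. Thus (\ref{N}) holds as well.

Every solution of (\ref{sca4}) and (\ref{ein4}) therefore lifts to an exact
solution of the bulk-plus-brane system. These equations follow from the action
\begin{equation}
\label{S4}
S_4=\frac1{k_4^2}\int d^4x\,\wh e_4\Big[\frac12\wh R-\frac12\tr\wh P_m\wh P^m
+\la^2K^2(\cosh\varphi+2\si)\Big],\qquad
\frac1{k_4^2}=2\int_{z_1}^{z_2}\!dz\,a^2 .
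\end{equation}
This is the metric-scalar sector of $N=4$, $D=4$ supergravity with gauge group
$SO(4)$. For $\si=+1$ the potential is that of Das, Fischler and Ro\v cek
\cite{dfr}. For $\si=-1$ it is that of Gates and Zwiebach \cite{gz}.

As a statement about the bulk equations alone, the reduction with $K=0$ is
contained in \cite{clp}, and the one with $\si=+1$ is expected from the general
results of \cite{trunc}. Related reductions to $N=2$ supergravity were given in
\cite{pps}. The de Sitter versions found there require an analytic continuation
of the five-dimensional theory, which is not needed here.

The potential $V_4$ is stationary at $\ell=1$, where
$\Lambda_4=-\la^2K^2(1+2\si)$. With $y=\la(z-z_0)$, the solutions of (\ref{flow})
and (\ref{ends}) are
\begin{equation}
\label{table}
\begin{array}{lllll}
AdS_4:&\Lambda_4=-3\la^2K^2,&a=K\cosh y,&c=-\tanh y,&-\la<\la_2<\la_1<\la\\[1mm]
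Mink_4:&\Lambda_4=0,&a=e^{\mp y},&c=\pm1,&\la_1=\la_2=\pm\la\\[1mm]
dS_4:&\Lambda_4=+\la^2K^2,&a=K|\sinh y|,&c=-\coth y,&\la<\la_1<\la_2\\
&&&&\text{or }\la_1<\la_2<-\la .
\end{array}
\end{equation}
In the two curved cases, integrating $c'=\la(c^2-1)$ gives the distance between
the branes,
\begin{equation}
\la(z_2-z_1)=\frac12\ln\frac{(\la+\la_1)(\la-\la_2)}{(\la+\la_2)(\la-\la_1)} .
\end{equation}
This is the formula of \cite{bb}, now valid on both sides of the bound.

In the first two rows of (\ref{table}), the bulk is a slice of $AdS_5$. In the
third the scalars vary with $z$, and $\Lambda_4$ is one third of the value that
pure gravity gives for the same warp factor. The singular point $y=0$ lies
outside the interval, so the solution is smooth.

\subsection{Fermionic reduction}

We now find the supersymmetry of these vacua. The subgroup
$SO(3)\subset SL(3,\mathbb R)$ acts on the $\bf8$ as four doublets. To a
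three-vector $x$ we associate, covariantly, the generator $\wt x$ with
$\wt x^{\,2}=-|x|^2$ and $\wt{\bf e}_3=J$. In the background (\ref{ansatz}),
eqs.~(\ref{A1pq}) and (\ref{PQ}) give
\begin{equation}
\cA_1=\frac{i\la}2\big(cJ+s\,\wt n_+\big),\qquad
Q_5=-\frac{\la s}2\,\wt n_+J ,
\end{equation}
on the $\bf8$. To verify the second formula, note that $\wt n_+$ anticommutes
with $J$. It follows that $[Q_5,J]=\la s\,\wt n_+$ and
$[Q_5,\wt n_+]=-\la s|n_+|^2J$, in agreement with (\ref{PQ}).

We take
\begin{equation}
\eps=\sqrt a\;\eta(x),\qquad \psi_m=\sqrt a\;\wh\psi_m(x),\qquad\psi_5=0,
\end{equation}
with $\eta=\Pi\eta$ and $\wh\psi_m=\Pi\wh\psi_m$. The boundary conditions on
these spinors are then met on both branes. Using $\Ga_\hf\eps=iJ\eps$ in
(\ref{susy}), we find
\begin{equation}
\da\psi_5=\p_5\eps+\frac{\la s}2\,\wt n_+J\eps
+\frac\la2\big(c-s\,\wt n_+J\big)\eps=0 .
\end{equation}
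In $\da\psi_m$, the extrinsic curvature cancels the term $cJ$ in $\cA_1$. What
remains is the four-dimensional transformation
\begin{equation}
\label{susy4}
\da\wh\psi_m=\big(\wh\nabla_m-\wh Q_m\big)\eta
+\frac i2\la K\,\wh\Ga_m\,\wt n_+\eta .
\end{equation}
It respects the projection, since $\wh\Ga_m\wt n_+$ commutes with $\Pi$.

Let $\ell=1$. In the first two rows of (\ref{table}) we have $P_\mu=0$ and $p=q$,
so $\cA_2=0$ and $\da\chi$ vanishes. In the $AdS_4$ case, $(i\wt n_+)^2=1$, and
(\ref{susy4}) is the Killing spinor operator for radius $1/\la K$. In the flat
case it is $\p_m\eta$. In both cases the connection is flat, so there are sixteen
Killing spinors. The $AdS_4$ vacua of \cite{bb}, with the same tensions and
interbrane distance, now have $N=4$ rather than $N=1$ supersymmetry.

In the $dS_4$ vacuum, $u=v$ and $\si=-1$, so $n_+=0$. Any Killing spinor that
obeys (\ref{proj}) would restrict to a covariantly constant spinor on $\Si_1$.
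De Sitter space has none, so the spinor vanishes on $\Si_1$, and then everywhere
by $\da\psi_5=0$. All sixteen supersymmetries of the action are spontaneously
broken.

\section{Summary and conclusions}

We have constructed branes in maximal five-dimensional supergravity that preserve
sixteen local supersymmetries. For reflection boundary conditions and a brane
action that consists of the Gibbons-Hawking term and a potential, supersymmetry
holds if and only if the odd part of the embedding tensor $Z$ lies in the
$({\bf21},{\bf1})$ of $SL(6,\mathbb R)\times SL(2,\mathbb R)$. The potential is
then unique. Neither the brane action nor the boundary conditions need
higher-order fermionic corrections.

In the $SO(6)$ theory this condition has solutions with every real tension. Local
supersymmetry therefore places no bound on the tension, even in the absence of
brane fields. The inequality $|T|\leq\sqrt{-6\Lambda_5}$ decides instead whether
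a brane is compatible with the supersymmetric vacuum of the bulk scalars. All
three classes of static two-brane geometries, $AdS_4$, $Mink_4$ and $dS_4$, occur
with the same bulk action.

Our analysis is classical, and we have not considered anomalies or a string
theory origin for the branes. The action is supersymmetric for all $T_1$ and
$T_2$, but we have given static solutions only for the ranges in (\ref{table}).
The $dS_4$ vacuum sits at a maximum of $V_4$, so it is unstable. It would be
interesting to extend the reduction to the vector fields and the radion
multiplet, and to apply the criterion (\ref{crit}) to other gaugings.

\appendix
\section{Conventions}

We set the five-dimensional gravitational coupling to one and use the signature
$(-++++)$, with $\{\Ga_A,\Ga_B\}=2\eta_{AB}$. Anti-de Sitter space has $R<0$.
World and tangent indices split as $\mu=(m,5)$ and $A=(a,\hf)$, and $e_5$ and
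$e_4$ are the determinants of $e_\mu^A$ and $e_m^a$. On both branes the normal
points toward increasing $z$, so that
\begin{equation}
\cK_{mn}=\omega_{ma\hf}\,e_n^a ,
\end{equation}
which equals $\frac12\p_5h_{mn}$ in Gaussian normal coordinates. It contributes
$\frac12\cK_{mn}\Ga^n\Ga_\hf\eps$ to $\da\psi_m$.

We write $\Tr$ for the trace in the $\bf27$, and $\tr$ for the trace in a
defining representation. For the subalgebras $sl(6)$, $sl(3)$ and $sl(2)$ used in
the text, $\Tr=6\tr$. The matrix $J$ has eigenvalues $\pm i$, each four times. It
belongs both to the group $USp(8)$ and to its Lie algebra, and its commutant is
$U(4)$, with $su(4)=so(6)$. In the definition of $\Pi$ it acts as a group
element.

To derive the reflection (\ref{parity}), note that the dimension counting of
section 2.1 is equivalent to covariance under the scaling
\begin{gather}
e_\mu^A\to\kappa\,e_\mu^A,\qquad A\to\kappa A,\qquad B\to\kappa^2B,\qquad
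Z\to\kappa^{-1}Z,\nonumber\\
\psi_\mu\to\kappa^{1/2}\psi_\mu,\qquad\eps\to\kappa^{1/2}\eps,\qquad
\chi\to\kappa^{-1/2}\chi,\qquad\cL\to\kappa^3\cL .
\end{gather}
When the Lagrangian is written with Majorana conjugates and the signed
determinant $e_5$, this is an algebraic identity in $\kappa^{1/2}$. We may
therefore set $\kappa^{1/2}=i$. We follow this by three more operations. The
first is the transformation $\diag(-1,-1,-1,-1,+1)$ of the complexified Lorentz
group, which acts on spinors as $\Ga_\hf$. The second is the diffeomorphism
$z\to-z$, which restores the sign of $\cL$. The third is the combined $USp(8)$
and $E_{6(6)}$ transformation $\cV\to j\cV j$. The net effect on the forms, apart
from the pullback by $z\to-z$, is
\begin{gather}
e^a\to e^a,\qquad e^\hf\to-e^\hf,\qquad A\to-jA,\qquad B\to jB,\qquad
Z\to-jZj,\nonumber\\
\psi\to\Pi\psi,\qquad\eps\to\Pi\eps,\qquad\chi\to-\Pi\chi .
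\end{gather}
This map respects the reality conditions, because $i\Ga_\hf$ and $J$ both
preserve the symplectic Majorana condition. It takes $\cL(z)$ to $\cL(-z)$, is
compatible with the supersymmetry transformations, and gives the parities
(\ref{parity}).

\section{The bulk supergravity}

The tensor $\cT$ lies in $so(27)={\bf36}+{\bf315}$ of $USp(8)$. The map $\cA_1$
is a nonzero multiple of the projection onto ${\bf36}=usp(8)$, while $\cA_2$
depends only on the $\bf315$. The potential is a linear combination of the
squared norms of these two components \cite{dst}.

We fix the normalizations with the following result of Freedman, Gubser, Pilch
and Warner (eqs.~(4)--(11) of \cite{fgpw}, with $g=2\la$ and $\rho=-z$, and with
the Lagrangian multiplied by two). Take the $SO(6)$ theory, with
$\cV=L\in SL(6,\mathbb R)$ and $M=LL^T=\diag(e^{2\beta_I})$. Then
\begin{equation}
\label{VM}
V=-\frac{\la^2}4\big[(\tr M)^2-2\tr M^2\big],
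\end{equation}
and the flat wall $ds^2=a^2(z)dx^mdx_m+dz^2$ preserves the sixteen Poincar\'e
supersymmetries if
\begin{equation}
\label{wall}
\frac{a'}a=-\frac\la6\tr M,\qquad
\beta_I'=\la\Big(e^{2\beta_I}-\frac16\tr M\Big).
\end{equation}

We first derive (\ref{flat}). Under $SU(4)$, a symmetric matrix $t$ decomposes as
${\bf1}+{\bf20}'$, while
${\bf36}={\bf1}+{\bf15}+{\bf10}+\overline{\bf10}$. Hence
$\cA_1(t\otimes\varepsilon)=\frac i2\gamma wJ$ for some constant $\gamma$. On the
wall, $t=\la M$ and $Q_\mu=0$, and (\ref{wall}) reads $a'/a=-w$,
$P_\hf=t-w{\bf1}$. The Killing spinors do not depend on $x^m$, so $\da\psi_m=0$
gives $\Ga_\hf\eps=i\gamma J\eps$. This requires $\gamma=\pm1$, and we choose the
sign of $J$ so that $\gamma=1$. This is the first equation in (\ref{flat}).

At each point, the sixteen Killing spinors then span the space $\eps^-=0$. The
equation $\da\chi=0$ is the second equation in (\ref{flat}), for $t=\la M$. Any
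positive diagonal $M$ of unit determinant can serve as initial data for
(\ref{wall}), and such matrices span all diagonal matrices. The identity is
linear in $t$ and $SO(6)$ covariant, so it holds for every symmetric $t$. It is a
statement about the maps $\cA_2$ and $\cP$, which are the same for all gaugings.

Finally, consider the tensors $\cT=Z(p,q)$ of eq.~(\ref{Zpq}). They are invariant
under $SO(3)\times SO(3)$, so their projections onto $usp(8)$ lie in its
commutant. This is the $so(3)\subset sl(3)$ spanned by the $Z(x,x)$. The $\bf36$
component of $Z(p,q)$ is therefore $Z(x,x)$ with $x=\frac12(p+q)$, and the
$\bf315$ component is proportional to $Z(p-q,q-p)$. Comparing with (\ref{flat})
at $p=q=\la{\bf e}_3$, we obtain
\begin{equation}
\label{A1pq}
\cA_1\big(Z(p,q)\big)=\frac i4\,(\wt p+\wt q\,).
\end{equation}
The potential must be a combination of $|p+q|^2$ and $|p-q|^2$. To find the
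coefficients, take $\cV=\diag(r^{-1/2},r^{-1/2},r)$. Then $p=\la r\,{\bf e}_3$,
$q=\la r^{-1}{\bf e}_3$ and $M=\diag(r^{-1}{\bf1}_3,\,r{\bf1}_3)$, and (\ref{VM})
gives $V=-\frac34\la^2(r^2+r^{-2}+6)$. It follows that
\begin{equation}
V=-\frac32|p+q|^2+\frac34|p-q|^2 .
\end{equation}
Since $p\cdot q=\la^2$, this is eq.~(\ref{pot}). It agrees with the potential of
the same truncation in \cite{janus}.

\end{document}
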